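\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EG}{\underline{E}\Gamma}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Sharp Form of the Trace Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal denominator for the canonical trace on the image of the Baum--Connes assembly map, in terms of the orders of the finite subgroups and the dimension of the classifying space for proper actions.
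\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma$ be a countable group, $\tau$ the canonical trace on $C^*_r(\Gamma)$, and $\EG$ the classifying space for proper actions. Consider the composition of the assembly map with the trace,
\[
K_0^\Gamma(\EG)\stackrel{\mu}{\longrightarrow}K_0(C^*_r(\Gamma))\stackrel{\tau_*}{\longrightarrow}\R ,
\]
and denote its image by $T(\Gamma)$. If $\Gamma$ satisfies the Baum--Connes conjecture, then $T(\Gamma)$ is the whole range of $\tau_*$. We assume that the orders of the finite subgroups of $\Gamma$ are bounded, and write $L=L(\Gamma)$ for their least common multiple.

The averaging projection of a finite subgroup $H$ has trace $1/|H|$, so $T(\Gamma)$ contains $\frac1L\Z$. The trace conjecture of Baum and Connes \cite{BC} predicted that $\tau_*$ takes no other values. For $L=1$, the equality $T(\Gamma)=\Z$ follows from Atiyah's $L^2$-index theorem. Roy \cite{Roy} disproved the conjecture by constructing a group with $L=3$ and a trace with denominator $9$. L\"uck \cite{Lueck} then proposed a modified conjecture, and proved that
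\begin{equation}\label{eq:lueck}
T(\Gamma)\subset \Z[1/L].
\end{equation}

The inclusion (\ref{eq:lueck}) tells us which primes can occur in a denominator, but not to what power. As $\Z[1/L]$ is dense in $\R$ for $L>1$, it also loses a main consequence of the original conjecture, a positive lower bound for the traces of nonzero projections. This leaves the problem of finding the true denominators. The following example shows that they are not controlled by $L$ alone.

\begin{example}\label{ex:heis}
Let $L\geq2$, and let $\Gamma_k$ be generated by $u_1,v_1,\dots,u_k,v_k$ and a central element $z$ of order $L$. We impose $[u_i,v_i]=z$ and let all other pairs of generators commute. The quotient by $\langle z\rangle$ is $\Z^{2k}$. Hence $L(\Gamma_k)=L$, and $\R^{2k}$ is a model for $\underline E\Gamma_k$. One summand of $C^*_r(\Gamma_k)$ is a rational noncommutative torus, and it contains a projection of trace $L^{-k-1}$; see Sec.~\ref{sec:tori}.
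\end{example}

In this paper, we show that the dimension is the only other quantity needed, and we find the exact answer. It exceeds the denominator in Example \ref{ex:heis} by part of a factorial. With $v_p$ the $p$-adic valuation, put
\[
D(L,k):=L^{k+1}\prod_{p\mid L}p^{\,v_p(k!)} .
\]

\begin{theorem}\label{thm:main}
Let $L\geq1$ and $k\geq 0$ be integers.
\begin{enumerate}
\item If $L(\Gamma)=L$ and $\EG$ has a $\Gamma$-CW model of dimension at most $2k+1$, then
\[
T(\Gamma)\subset \frac1{D(L,k)}\,\Z .
\]
\item There is a group $\Gamma$ with $L(\Gamma)=L$ which has a cocompact $2k$-dimensional model for $\EG$, satisfies the Baum--Connes conjecture, and has $T(\Gamma)=\frac1{D(L,k)}\Z$.
\end{enumerate}
\end{theorem}

In (1), the model need not be cocompact, and $\Gamma$ need not be virtually torsion-free. Like (\ref{eq:lueck}), the statement concerns the image of $\mu$. When $\mu$ is onto, it shows that every nonzero projection in a matrix algebra over $C^*_r(\Gamma)$ has trace at least $1/D(L,k)$. In particular, the spectrum of a self-adjoint element of $C^*_r(\Gamma)$ then has at most $D(L,k)$ components.

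The numbers $D(L,k)/L$ have appeared in a different problem. They are the bounds of Antieau and Williams \cite{AW} for the index of a topological Brauer class of period $L$, and we borrow their use of the homology of $K(\Z/2,2)$ to treat the case $L\equiv 2\pmod 4$. Our main estimate is an equivariant version of the argument by which Adams \cite{Adams} bounded the denominators of the $e$-invariant. For (2) we combine Gromov's device of taking roots of a line bundle on a universal cover \cite{Gromov} with Leary's version \cite{Leary} of the Kan--Thurston theorem.

Section 2 contains the proof. In Section 3 we show that (\ref{eq:lueck}) cannot be improved without a bound on the dimension, even for finitely generated solvable groups, and that our bound is attained by a three-dimensional space group.

\section{Proof of the main theorem}
We will construct a virtual equivariant vector bundle of rank $D(L,k)$ whose delocalized Chern character is concentrated at the identity of $\Gamma$ and in degree zero. Twisting by it turns an $L^2$-index into an ordinary index. Steps I--III construct the bundle, Step IV proves (1), and Step V proves (2).

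In Steps I--III, $X$ is a proper $\Gamma$-CW complex of dimension at most $2k+1$ with finitely many orbits of cells, and $X_m$ is its $m$-skeleton.

\bigskip
\noindent{\bf Step I.} By L\"uck and Oliver \cite{LO}, the Grothendieck ring $K^0_\Gamma(X)$ of $\Gamma$-vector bundles is part of a $\Z/2$-graded multiplicative cohomology theory on finite proper $\Gamma$-CW pairs. It satisfies $K^*_\Gamma(\Gamma\times_HY)=K^*_H(Y)$ for finite $H$. In particular,
\begin{equation}\label{eq:cells}
K^*_\Gamma(X_m,X_{m-1})=\bigoplus R(H)\otimes \widetilde K^*(S^m),
\end{equation}
where the sum is over the equivariant cells $\Gamma/H\times D^m$ and $R(H)$ is the representation ring. For $m\geq1$, products in (\ref{eq:cells}) vanish. So the kernel of $K^0_\Gamma(X_m)\to K^0_\Gamma(X_{m-1})$ has square zero, and the kernel of $K^0_\Gamma(X)\to K^0_\Gamma(X_0)$ is nilpotent.

\begin{lemma}\label{lem:idem}
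Let $S\subset\Gamma$ be invariant under conjugation, and let $\Lambda\subset\Q$ be a subring. Suppose that the class function $1_{S\cap H}$ belongs to $R(H)\otimes\Lambda$ for every finite subgroup $H$. Then there is a unique idempotent $e_S\in K^0_\Gamma(X)\otimes\Lambda$ whose restriction to each orbit $\Gamma/H\subset X$ is $1_{S\cap H}$.
\end{lemma}
\begin{proof}
In a commutative ring, two idempotents with nilpotent difference are equal. This proves uniqueness.

The idempotent is prescribed on $X_0$. Suppose that it has been constructed on $X_{m-1}$, and pull it back along the attaching map of a cell $\Gamma/H\times D^m$. We get an idempotent of $K^0_H(S^{m-1})\otimes\Lambda$ which equals $1_{S\cap H}$ at every point. By uniqueness it is the constant class, so it extends over $D^m$. Hence our class extends to $X_m$. Idempotents lift modulo an ideal of square zero, so the extension can be taken idempotent. Its value on the orbits in a new cell is correct because $D^m$ is connected.
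\end{proof}

Let $e:=e_{\{1\}}\in K^0_\Gamma(X)\otimes\Q$. Its value on $\Gamma/H$ is $[\C H]/|H|$. We call a rational $K$-theory class \emph{integral} if it is the image of a virtual bundle. The integers $d$ for which $de$ is integral form a nonzero ideal, and we let $d_X>0$ be its generator. Steps II and III will show that
\begin{equation}\label{eq:goal}
d_X\ \text{ divides }\ D(L,k).
\end{equation}

\medskip
\noindent{\bf Step II.} Exterior powers define Adams operations $\psi^\ell$ on $K^0_\Gamma$. They are natural ring endomorphisms, and on characters they are given by $(\psi^\ell\chi)(h)=\chi(h^\ell)$.

\begin{prop}\label{prop:adams}
If $\ell>1$ and $\ell\equiv1\pmod L$, then $d_X$ divides $L\prod_{j=1}^k(\ell^j-1)$.
\end{prop}
\begin{proof}
Write $\psi=\psi^\ell$ and $M_j=L\prod_{i=1}^j(\ell^i-1)$. The operation $\psi$ is the identity on every $R(H)$. So $\psi e=e$ by the uniqueness in Lemma \ref{lem:idem}, and $\psi$ acts on $K^0_\Gamma(X_{2j},X_{2j-1})$ as multiplication by $\ell^j$, by (\ref{eq:cells}).

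We construct, by induction on $m$, classes $u_m\in K^0_\Gamma(X_m)$ such that
\begin{equation}\label{eq:ind}
\psi u_m=u_m\ \text{ in } K^0_\Gamma(X_m),\qquad
u_m=M_{\lfloor m/2\rfloor}\,e\ \text{ in } K^0_\Gamma(X_m)\otimes\Q .
\end{equation}
On an orbit $\Gamma/H$ of $X_0$, take $u_0=\frac L{|H|}[\C H]$.

Suppose that $m=2j+1$. By (\ref{eq:cells}), there is an exact sequence
\[
0\longrightarrow K^0_\Gamma(X_{2j+1})\longrightarrow K^0_\Gamma(X_{2j})\stackrel\delta\longrightarrow\bigoplus R(H).
\]
The class $\delta u_{2j}$ vanishes rationally, since $e$ is defined on all of $X$. The target of $\delta$ is torsion-free, so $\delta u_{2j}=0$. Let $u_{2j+1}$ be the extension of $u_{2j}$. Both identities in (\ref{eq:ind}) follow from the injectivity of restriction.

Suppose that $m=2j>0$. Now there is an exact sequence
\[
0\longrightarrow I\longrightarrow K^0_\Gamma(X_{2j})\longrightarrow K^0_\Gamma(X_{2j-1})\longrightarrow0,
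\]
in which $I$ is the image of $K^0_\Gamma(X_{2j},X_{2j-1})$. Thus $\ell^j-\psi$ annihilates $I$. Choose an extension $w$ of $u_{2j-1}$, and put
\[
u_{2j}:=(\ell^j-\psi)w .
\]
As $(\psi-1)w\in I$, we have $(\psi-1)u_{2j}=(\ell^j-\psi)(\psi-1)w=0$. As $w-M_{j-1}e\in I\otimes\Q$, we have rationally
\[
u_{2j}=(\ell^j-\psi)M_{j-1}e=M_je .
\]
The class $u_{2k+1}$ shows that $M_ke$ is integral.
\end{proof}

Let $p$ be a prime. If $p\nmid L$, choose $\ell\equiv1\pmod L$ divisible by $p$. Then Prop.~\ref{prop:adams} gives $v_p(d_X)=0$. If $p\mid L$, choose $\ell=1+L$. Provided that $p$ is odd or $4\mid L$, we have $v_p(\ell^j-1)=v_p(L)+v_p(j)$, and so
\[
v_p(d_X)\leq (k+1)v_p(L)+v_p(k!).
\]
This proves (\ref{eq:goal}), except at the prime $2$ when $L\equiv2\pmod4$.

\bigskip
\noindent{\bf Step III.} We treat the remaining case with twisted bundles. Let $\alpha=(\alpha_{abc})$ be a \v Cech $2$-cocycle with values in $\{\pm1\}$ on a finite complex $Y$. An $\alpha$-twisted bundle consists of vector bundles $V_a$ on the members of the cover, together with gluing maps whose triple products are $\alpha_{abc}$. We use the following standard facts; see \cite{DK,Karoubi}.
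\begin{itemize}
\item There is an $\alpha$-twisted bundle of constant positive rank.
\item The Grothendieck group $K^0_\alpha$ of twisted bundles is part of a $\Z/2$-graded cohomology theory on pairs of subcomplexes of $Y$.
\item The group $K^*_\alpha(Y_m,Y_{m-1})$ is the group $C^m(Y;\Z)$ of cellular cochains, placed in degree $m$ modulo $2$. The connecting map between two consecutive such groups is the cellular coboundary $\partial$.
\end{itemize}
Since $\alpha^2=1$, the tensor product gives a pairing $K^0_\alpha(Y)\times K^0_\alpha(Y)\to K^0(Y)$.

\begin{lemma}\label{lem:twist}
If $\dim Y\leq2k+1$, there is a class $s\in K^0_\alpha(Y)\otimes\Q$ of rank one such that $s^2=1$ and $2^{k+v_2(k!)}s$ is integral.
\end{lemma}
\begin{proof}
The class of $\alpha$ is pulled back from the $(2k+1)$-skeleton of a model of finite type for $K(\Z/2,2)$. Changing $\alpha$ by the coboundary of a $\{\pm1\}$-valued cochain does not affect the statement. So we may assume that $Y$ is this skeleton. By Cartan's computation \cite{Cartan} (see also \cite{AW}), the group $H_{2j}(K(\Z/2,2);\Z)$ is annihilated by $m_j:=2^{1+v_2(j)}$ for $j\geq1$. Hence $m_j$ annihilates $H^{2j}(Y;\Q/\Z)$ for $1\leq j\leq k$.

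Let $V$ be a twisted bundle of rank $r>0$. Rationally, $[V\otimes V]=r^2(1+\nu)$ with $\nu$ nilpotent. Put $s:=r^{-1}(1+\nu)^{-1/2}[V]$. Then $s$ has rank one, $s^2=1$, and $s$ is integral on $Y_0$.

Suppose that $Ms$ is integral on $Y_{2j-2}$, where $1\leq j\leq k$. As in Step II, a virtual bundle representing it extends to one representing $Ms$ on $Y_{2j-1}$, and then to some $w\in K^0_\alpha(Y_{2j})$. The difference $w-Ms$ is the image of a cochain $c\in C^{2j}(Y;\Q)$. Since $s$ extends to $Y_{2j+1}$, the cochain $\partial c$ is the image of $w$ under the connecting map, so it has integer values. Thus $c$ defines a class in $H^{2j}(Y;\Q/\Z)$, and therefore
\[
m_jc=c'+\partial c'',\qquad c'\in C^{2j}(Y;\Z),\quad c''\in C^{2j-1}(Y;\Q).
\]
The image of $\partial c''$ in $K^0_\alpha(Y_{2j})\otimes\Q$ is zero. It follows that $m_jMs$ is integral on $Y_{2j}$.

By induction, $m_1\cdots m_k\,s$ is integral on $Y_{2k}$, and hence on $Y_{2k+1}$. Finally, $m_1\cdots m_k=2^{k+v_2(k!)}$.
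\end{proof}

Now assume that $L\equiv2\pmod4$. For a torsion element $g$, put $\varepsilon(g)=1$ if its order is odd and $\varepsilon(g)=-1$ otherwise. On a finite subgroup $H$, the function $\varepsilon$ is the sign of the regular permutation representation, because $4\nmid|H|$. So it is a character of $H$.

Up to equivariant homotopy equivalence and subdivision, we may assume that $X$, the quotient $Y=X/\Gamma$ and the projection $\pi:X\to Y$ are simplicial. The preimage of the open star $U_a$ of a vertex of $Y$ has the form $\Gamma\times_{H_a}\widetilde U_a$ with $H_a$ finite. It carries the real Euclidean $\Gamma$-line bundle
\[
\Sigma_a:=\Gamma\times_{H_a}(\widetilde U_a\times\R_\varepsilon),
\]
on whose fibres every stabilizer acts by $\varepsilon$. Stabilizers act trivially on $\Sigma_a\otimes\Sigma_b$, so this bundle descends to $U_a\cap U_b$, which is empty or contractible. We can therefore choose equivariant isometries $\Sigma_a\cong\Sigma_b$ on the overlaps. Their triple products form a $\{\pm1\}$-valued cocycle $\alpha$ on $Y$.

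If $V$ is $\alpha$-twisted, the bundles $\pi^*V_a\otimes\Sigma_a$ glue to a $\Gamma$-bundle. This defines a homomorphism
\[
\phi:K^0_\alpha(Y)\to K^0_\Gamma(X),\qquad \phi(x)\phi(y)=\pi^*(xy).
\]
With $s$ as in Lemma \ref{lem:twist}, the class $\phi(s)$ has square one and restricts to $\varepsilon$ on each orbit. Hence $e':=\frac12(1+\phi(s))$ is the idempotent attached to the set of elements of odd order, and $2^{k+1+v_2(k!)}e'$ is integral.

Next let $S=\{g:g^2=1\}$. Every nilpotent subgroup of a finite subgroup $H$ is of the form $O$ or $O\times\Z/2$ with $|O|$ odd. On it, $\frac L21_S$ is an integer multiple of the regular character of $O$. By Brauer's characterization of characters, $\frac L21_{S\cap H}\in R(H)$. Lemma \ref{lem:idem} with $\Lambda=\Z_{(2)}$ now shows that an odd multiple of $e_S$ is integral.

By uniqueness, $e=e'e_S$. So $v_2(d_X)\leq k+1+v_2(k!)$, and (\ref{eq:goal}) holds in all cases.

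\bigskip
\noindent{\bf Step IV.} Let $g\in\Gamma$ have finite order, and let $Z(g)$ be its centralizer. Over the fixed set $X^g$, a $\Gamma$-bundle $E$ splits into the eigenbundles $E_\zeta$ of $g$. The formula $\ch_g(E)=\sum_\zeta\zeta\ch(E_\zeta)$ defines a natural ring homomorphism
\[
\ch_g:K^0_\Gamma(X)\otimes\Q\longrightarrow H^{\rm ev}(X^g/Z(g);\C).
\]
An idempotent of the target lies in degree zero, so it is determined by its values at points. Consequently,
\begin{equation}\label{eq:che}
\ch_1(e)=1,\qquad \ch_g(e)=0\quad\text{for } g\neq1 .
\end{equation}

We need three results from index theory. The first is due to Baum, Higson and Schick \cite{BHS}. The second is the $L^2$-index formula for proper actions \cite{Wang}. The third is Kawasaki's index theorem \cite{Kawasaki} for the orbifold $M/\Gamma$; see \cite{WW} for this formulation.

\begin{theorem}\label{thm:index}
Let $X$ be a finite proper $\Gamma$-CW complex.
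\begin{enumerate}
\item[(a)] Every class in $K_0^\Gamma(X)$ is of the form $f_*[D_F]$. Here $M$ is a proper cocompact $\Gamma$-spin$^c$ manifold with even-dimensional components, $f:M\to X$ is equivariant, and $D_F$ is the Dirac operator twisted by a $\Gamma$-bundle $F$.
\item[(b)] If $c\in C_c^\infty(M)$ satisfies $\sum_{\gamma\in\Gamma}c(\gamma x)=1$ for all $x$, then
\[
\tau_*\mu(f_*[D_F])=\int_Mc\,\Td(M)\ch(F).
\]
\item[(c)] The operator $D_F$ is Fredholm on $\Gamma$-invariant sections. Its index is a finite sum $\sum_{(g)}I_g(\ch_g(F))$ over conjugacy classes of torsion elements. Each $I_g$ is a linear functional on $H^{\rm ev}(M^g/Z(g);\C)$ which does not depend on $F$, and the term with $g=1$ is the integral in {\rm(b)}.
\end{enumerate}
\end{theorem}

Let $x\in K_0^\Gamma(\EG)$. It comes from a finite $\Gamma$-subcomplex $X$ of the given model, so we can write $x=f_*[D_F]$ with $f:M\to X$. By (\ref{eq:goal}), some virtual $\Gamma$-bundle $E$ on $X$ represents $D(L,k)\,e$. Apply Theorem \ref{thm:index}(c) to $F\otimes f^*E$. By (\ref{eq:che}), only the term with $g=1$ survives, and it equals
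\[
D(L,k)\int_Mc\,\Td(M)\ch(F)=D(L,k)\,\tau_*\mu(x).
\]
This number is a difference of two Fredholm indices, so it is an integer. Part (1) follows.

\bigskip
\noindent{\bf Step V.} We turn to part (2). For $k=0$, take $\Gamma=\Z/L$.

For $k\geq1$, we choose a finite connected locally CAT(0) cube complex $B$ of dimension $2k$ and a map $t:B\to\C P^k$ which is onto in $K$-homology. If $k=1$, take a map of degree one from the $2$-torus. If $k\geq2$, use Leary's theorem \cite[Thm.~A]{Leary}: a finite simplicial complex of dimension $n\neq2$ receives an integral homology isomorphism from a finite locally CAT(0) cube complex of dimension $n$. Such a map is also an isomorphism in $K$-homology.

The universal cover $X$ of $B$ is contractible, and $\Gamma_0=\pi_1(B)$ is torsion-free. Let $\xi=t^*\mathcal O(1)$, and let $\widetilde\xi$ be its pullback to $X$. Choose a line bundle $\lambda$ on $X$ and an isomorphism $\lambda^{\otimes L}\cong\widetilde\xi$. Define $\Gamma$ to be the group of bundle automorphisms of $\lambda$ whose $L$-th tensor power is the action of an element of $\Gamma_0$ on $\widetilde\xi$. As $X$ is simply connected, each element of $\Gamma_0$ has exactly $L$ lifts. We obtain a central extension
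\[
1\longrightarrow\Z/L\longrightarrow\Gamma\longrightarrow\Gamma_0\longrightarrow1 .
\]
Every finite subgroup of $\Gamma$ lies in $\Z/L$. Hence $L(\Gamma)=L$, and $X$ is a cocompact model for $\EG$. A group which acts properly and cocompactly on a CAT(0) cube complex has the Haagerup property \cite{NR}. So $\Gamma$ satisfies the Baum--Connes conjecture, by Higson and Kasparov \cite{HK}.

Choose a closed spin$^c$ manifold $Q$, a bundle $F$ on $Q$ and a map $f:Q\to B$ such that $(tf)_*[D_F]$ is the Dolbeault class of $\C P^k$. Put $\omega=f^*c_1(\xi)$. Then
\begin{equation}\label{eq:poly}
\int_Q\Td(Q)\ch(F)\exp(y\omega)=\frac{(y+1)(y+2)\cdots(y+k)}{k!}.
\end{equation}
Indeed, both sides are polynomials in $y$, and both equal $\chi(\C P^k,\mathcal O(y))$ when $y$ is an integer.

Let $M=Q\times_BX$, on which $\Gamma$ acts through $\Gamma_0$. Twist its Dirac operator by the pullbacks of $F$ and $\lambda$. A connection on $\xi$ induces an invariant connection on $\lambda$, whose curvature is $1/L$ times that of $\widetilde\xi$. A cutoff function for $\Gamma$ is $1/L$ times one for $\Gamma_0$. By Theorem \ref{thm:index}(b) and (\ref{eq:poly}) with $y=1/L$, the group $T(\Gamma)$ contains
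\[
\frac{(1+L)(1+2L)\cdots(1+kL)}{L^{k+1}\,k!}.
\]
The numerator is prime to $L$, so in lowest terms the denominator is a multiple of $D(L,k)$. As $T(\Gamma)$ also contains $1$, it contains $1/D(L,k)$. Part (1) gives the opposite inclusion, and Theorem \ref{thm:main} is proved. \qed

\section{Examples}
We now compare Theorem \ref{thm:main} with some amenable groups. For these groups $\mu$ is an isomorphism \cite{HK}, so $T(\Gamma)$ is the full range of the trace.

\subsection{Rational noncommutative tori}\label{sec:tori}
Let $\Gamma_k$ be the group of Example \ref{ex:heis}, and let $q$ be the spectral projection of $z$ for the eigenvalue $\exp(2\pi i/L)$. It is central and has trace $1/L$. The pairs $qu_i,qv_i$ define $k$ commuting representations of the rotation algebra $A_{1/L}$ in $qC^*_r(\Gamma_k)$. Evaluating on monomials, we see that $L\tau$ is the product of their canonical traces. Rieffel's construction \cite{Rieffel} gives a projection of trace $1/L$ in $A_{1/L}$. The product of the $k$ resulting projections has $\tau$-trace $L^{-k-1}$. So the exponent $k+1$ in Theorem \ref{thm:main} is already needed for virtually abelian groups.

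Now let the index $i$ run over all of $\Z$, and call the resulting group $\Gamma_\infty$. The shift of the indices defines a semidirect product $\Gamma=\Gamma_\infty\rtimes\Z$, which is finitely generated and solvable. Its quotient by $\langle z\rangle$ is the torsion-free group $\Z^2\wr\Z$, so $L(\Gamma)=L$. Since $\Gamma$ contains every $\Gamma_k$, the algebra $C^*_r(\Gamma)$ has nonzero projections of arbitrarily small trace. Together with (\ref{eq:lueck}), this gives
\[
T(\Gamma)=\Z[1/L].
\]
Thus the hypothesis on the dimension cannot be removed from Theorem \ref{thm:main}.

\subsection{A space group}
Let $W$ be the plane crystallographic group $p4g$. It is generated by a rotation $r$ of order four and a reflection $m$ whose axis misses the centre of $r$, and
\[
W=\langle r,m\mid r^4,\ m^2,\ [m,r]^2\rangle .
\]
Every finite subgroup of $W$ is conjugate into $\langle r\rangle$ or into $\langle m,rmr^{-1}\rangle\cong(\Z/2)^2$. Define $\varphi:W\to\Z/2$ by $\varphi(r)=\varphi(m)=1$, and put
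\[
\Gamma=\{(g,n)\in W\times\Z:\ \varphi(g)\equiv n \bmod 2\}.
\]
This is a crystallographic group acting on $\R^2\times\R$. Its finite subgroups lie in $\ker\varphi\times\{0\}$, so they have order at most two. By Theorem \ref{thm:main}, $T(\Gamma)\subset\frac14\Z$.

The commutator of $(m,1)$ and $(r,1)$ has order two. These two elements therefore define a homomorphism to $\Gamma$ from the Fuchsian group $\Delta=\langle a,b\mid[a,b]^2\rangle$, which is injective on finite subgroups. So $M=\Gamma\times_\Delta\mathbb H^2$ is a complex manifold with a proper cocompact $\Gamma$-action. The quotient is a torus with one cone point of order two, whose orbifold Euler characteristic is $-\frac12$. By Theorem \ref{thm:index}(b), the Dolbeault operator of $M$ has $L^2$-index $-\frac14$. Hence
\[
T(\Gamma)=\tfrac14\Z=\tfrac1{D(2,1)}\Z,
\]
whereas the original trace conjecture predicts $\frac12\Z$.

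\begin{remark}
Let $N$ be the least common multiple of the orders of the torsion elements of $\Gamma$. The proof of Prop.~\ref{prop:adams} only needs $\ell\equiv1\pmod N$. If $N\not\equiv2\pmod4$, the denominator in Theorem \ref{thm:main}(1) can therefore be replaced by $\frac LN D(N,k)$. This is again optimal. To see it, take the group of Step V for $N$ and multiply it by a product of cyclic groups of prime order, of total order $L/N$, acting trivially on $X$.
\end{remark}

\end{document}
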